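\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[The Alexandrov theorem in Minkowski spacetime]{A light cone proof of the Alexandrov theorem in Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no spinors and no elliptic equations, of the Alexandrov theorem of Hijazi, Montiel and Raulot \cite{HMR} for codimension-two submanifolds of constant normalized null curvature in Minkowski spacetime. It also shows that the submanifold need not be assumed untrapped.
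\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexandrov \cite{A}, a closed connected hypersurface embedded in Euclidean space with constant mean curvature (CMC) is a round sphere. Montiel and Ros \cite{MR} gave a very short proof of this fact. Following Heintze and Karcher \cite{HK}, they cover the enclosed domain by normal segments and compare the resulting volume bound with the Minkowski formula. Wang, Wang and Zhang \cite{WWZ} found a spacetime version of the theorem, in which spheres are replaced by sections of light cones. We begin by recalling its setting.

Let $\Sigma^n$ be a spacelike submanifold of the Minkowski spacetime $(\R^{n+1,1},\la\;,\;\ra)$, with position vector $\xi$, second fundamental form $\II$ and mean curvature vector $\cH=\tr\II$. It is called \emph{untrapped} if $\cH$ is everywhere spacelike. A null normal field $\cL$ has a \emph{null second fundamental form}
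\[
\chi(X,Y)=\la d\cL(X),Y\ra=-\la\II(X,Y),\cL\ra ,
\]
and $\Sigma$ \emph{lies in a shearfree null hypersurface} if, for some such $\cL$, the form $\chi$ is a pointwise multiple of the induced metric.

We say that $\Sigma$ \emph{spans a compact spacelike domain} if it is the boundary of a compact connected immersed spacelike hypersurface $\Omega^{n+1}$. Let $T$ be the future unit normal of $\Omega$ and $N$ the inner unit normal of $\Sigma$ in $\Omega$. At each point, a future null normal of $\Sigma$ is a positive multiple either of $T+N$ or of $T-N$. We call it \emph{inner} in the first case and \emph{outer} in the second.

\begin{definition}[\cite{WWZ,HMR}]
The submanifold $\Sigma$ has \emph{constant normalized null curvature} (CNNC) with respect to a future null normal field $\cL$ if $(d\cL)^\perp=0$ and the function $\la\cH,\cL\ra$ is constant.
\end{definition}

The Minkowski case of the theorem in \cite{WWZ} reads as follows.

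\begin{theorem}[\cite{WWZ}]
Let $\Sigma$ be closed and embedded, with CNNC with respect to a future incoming null normal $\cL$ such that $\la\cH,\cL\ra>0$. If the null hypersurface generated by $\cL$ meets a time slice in a smooth embedded hypersurface, then it is shearfree.
\end{theorem}

The assumption on the null hypersurface allows one to flow $\Sigma$ into a slice, where the inequality of Brendle \cite{Br} applies. It is also made in the generalization of Kwong and Wang \cite{KW}. Hijazi, Montiel and Raulot \cite[Theorem 2]{HMR} dispensed with it for untrapped submanifolds spanning a compact spacelike domain. Their proof solves a boundary problem for the Dirac--Witten operator, deduces a conformal eigenvalue estimate together with its equality case, and applies these to a suitable deformation of $\Omega$.

We give an elementary proof of their theorem, in a slightly stronger form.

\begin{theorem}\label{main}
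Let $\Sigma^n$ span a compact spacelike domain in $\R^{n+1,1}$. Assume that it has CNNC with respect to an inner or an outer future null normal field $\cL$, and put $c=\la\cH,\cL\ra$. Then $c\neq0$ and
\[
\chi=-\frac cn\,\la\;,\;\ra .
\]
Thus $\Sigma$ lies in a shearfree null hypersurface. More precisely, each component of $\Sigma$ lies in a light cone, whose vertex is $\xi+\frac nc\cL$.
\end{theorem}

The idea is to project $\Omega$ to a time slice and to apply the argument of \cite{MR} with the projected light rays in place of the Euclidean normals. Where Montiel and Ros join a point of the domain to the nearest boundary point, we join it to the boundary point whose light reaches it first. The null hypersurface of $\Sigma$ is allowed to become singular. We use only the divergence theorem, the existence of shortest paths, the area formula and the arithmetic-geometric mean inequality. For a domain in a time slice, the argument becomes that of \cite{MR}.

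Two further debts should be mentioned. The first-arrival argument is a form of the classical fact that the boundary of the causal future of a codimension-two submanifold is ruled by null normal geodesics free of focal points (see \cite[Chapter 10]{ON}). The use of a non-orthogonal transversal field is modelled on the anisotropic Alexandrov theorem \cite{HLMG,JWXZ}.

\begin{remark}
The hypotheses of Theorem \ref{main} are those of \cite{HMR}, except that $\Sigma$ need not be untrapped. The spanning domain is not repeated in the statement of \cite[Theorem 2]{HMR}, but it is assumed in the first sentence of the proof. It cannot simply be omitted: a round cylinder or a Wente torus \cite{We} in a time slice is untrapped, has CNNC and is not shearfree. The inner and outer cases are the two cases considered in \cite{HMR}, and one of them always occurs when $\Sigma$ is connected. We do not require $\Omega$ to be embedded, achronal or a graph.
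\end{remark}

\section{Preliminaries on the projection to a time slice}

\subsection{The flat metric of a spacelike domain}

Write $\R^{n+1,1}=\R\times\R^{n+1}$, let $\partial_t=(1,0)$ and let $\pi$ be the projection onto $\R^{n+1}$. After attaching a thin collar, we may regard $\Omega$ as a compact domain in a spacelike immersed hypersurface without boundary
\[
\xi=(\tau,x):M^{n+1}\longrightarrow\R\times\R^{n+1}.
\]
Being spacelike means that
\begin{equation}\label{spacelike}
|d\tau(v)|<|dx(v)|\qquad\text{for all nonzero }v\in TM .
\end{equation}
In particular $x$ is a local diffeomorphism. We use $dx$ to identify each $T_pM$ with $\R^{n+1}$. This gives $M$ a flat metric, written $v\cdot w$, in addition to the induced metric $\la v,w\ra$.

Lengths, geodesics and the exponential map of $M$ will always refer to the flat metric. Thus
\begin{equation}\label{exp}
x(\exp_pv)=x(p)+v
\end{equation}
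whenever $\exp_pv$ is defined. The volume $V$ of $\Omega$, the area element $dA$ of $\Sigma$ and its inner unit normal $\nu$ are also taken in this metric.

\begin{lemma}\label{inner}
Along $\Sigma$ we have $\pi(T+N)\cdot\nu>0$ and $\pi(T-N)\cdot\nu<0$.
\end{lemma}

\begin{proof}
Write $\partial_t=\alpha T+\beta N+U$ with $U$ tangent to $\Sigma$. As $\partial_t$ is future timelike, $\alpha>|\beta|$. The vector
\[
T\pm N-\frac1\alpha\,\partial_t=\Big(\pm1-\frac\beta\alpha\Big)N-\frac1\alpha\,U
\]
is tangent to $M$ and has the same projection as $T\pm N$. It points strictly into $\Omega$ for the upper sign and strictly out of $\Omega$ for the lower one.
\end{proof}

\subsection{The null shape operator}

Let $\cL$ be an inner future null normal field and put $Z=\pi(\cL)$, so that $Z\cdot\nu>0$ by Lemma \ref{inner}. Define an endomorphism $S$ of $T\Sigma$ by
\[
\la SX,Y\ra=\la\II(X,Y),\cL\ra=-\chi(X,Y).
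\]
It is symmetric for the induced metric, hence diagonalizable over $\R$, and $\tr S=\la\cH,\cL\ra$. We denote by $\kappa$ its largest eigenvalue, a continuous function on $\Sigma$.

If $\Sigma$ has CNNC with respect to $\cL$, then $d\cL=-d\xi\circ S$. Projecting, we obtain
\begin{equation}\label{weingarten}
dZ(X)=-SX\quad\text{for }X\in T\Sigma,\qquad\tr S=c .
\end{equation}

\section{The volume of a spacelike domain and projected light rays}

Throughout this section $\cL$ is inner.

\subsection{A Minkowski formula}

The following identity is the projected form of the Minkowski formula of \cite{WWZ}. We derive it with the vector field used in \cite[Section 3.1]{JWXZ} for the anisotropic problem.

\begin{proposition}\label{minkowski}
If $\Sigma$ has CNNC with respect to $\cL$, then
\[
n\int_\Sigma Z\cdot\nu\,dA=(n+1)\,c\,V .
\]
In particular $c>0$.
\end{proposition}

\begin{proof}
The field $W=(Z\cdot\nu)\,x-(x\cdot\nu)\,Z$ is tangent to $\Sigma$. By \eqref{weingarten}, for $X\in T\Sigma$,
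\[
dW(X)=\big(Z\cdot d\nu(X)\big)\,x-\big(x\cdot d\nu(X)\big)\,Z+(Z\cdot\nu)\,X+(x\cdot\nu)\,SX .
\]
Take the trace over $T\Sigma$ using the flat metric. The first two terms contribute $Z^\top\!\cdot d\nu(x^\top)-x^\top\!\cdot d\nu(Z^\top)$, which vanishes because $d\nu$ is symmetric. Hence
\[
\operatorname{div}_\Sigma W=n\,Z\cdot\nu+c\;x\cdot\nu .
\]
The left-hand side has integral zero over $\Sigma$. The vector field $x$ has divergence $n+1$ on $\Omega$, so $\int_\Sigma x\cdot\nu\,dA=-(n+1)V$, and the formula follows.
\end{proof}

\subsection{Covering the domain by light rays}

We now show that the projected rays reach every point of $\Omega$ no later than their first focal point.

\begin{proposition}\label{cover}
For every $q\in\Omega\setminus\Sigma$ there are $p\in\Sigma$ and $s>0$ such that
\[
q=\exp_p\big(sZ(p)\big)\qquad\text{and}\qquad s\,\kappa(p)\le1 .
\]
\end{proposition}

\begin{proof}
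For a Lipschitz path $\gamma:[0,1]\to M$ with $\gamma(0)\in\Sigma$ and $\gamma(1)=q$, define the \emph{arrival time}
\[
\Lambda(\gamma)=\tau(\gamma(0))+\operatorname{length}(\gamma),
\]
and let $m$ be its infimum. By \eqref{spacelike}, deleting the part of $\gamma$ before its last point on $\Sigma$ does not increase $\Lambda$, and what remains lies in $\Omega$. So there is a minimizing sequence of constant speed paths in the compact set $\Omega$, and their lengths are bounded. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length, $m$ is attained by a path $\gamma$ in $\Omega$, which we parametrize with constant speed. It is a shortest path in $M$ between its endpoints, hence a geodesic. With $p=\gamma(0)$ and $y=x(q)$, we get from \eqref{exp}
\begin{equation}\label{ray}
\gamma'(0)=y-x(p),\qquad m-\tau(p)=|y-x(p)|>0 .
\end{equation}
Moreover $\gamma'(0)\cdot\nu\ge0$, because $\gamma$ stays in $\Omega$.

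By \eqref{exp} again, $\exp_q$ is a local diffeomorphism on its open domain of definition, and $p$ is in its image. So every $p'\in\Sigma$ close to $p$ is joined to $q$ by a geodesic of $M$, whose length is $|x(p')-y|$. The definition of $m$ then gives $|x(p')-y|\ge m-\tau(p')$, and the right-hand side is positive for $p'$ close to $p$. Setting $a=(m,y)\in\R^{n+1,1}$, we conclude that the function
\[
h=\tfrac12\la\xi-a,\xi-a\ra=\tfrac12\big(|x-y|^2-(m-\tau)^2\big)
\]
on $\Sigma$ has a local minimum at $p$, where it vanishes.

Since $dh=0$ at $p$, the vector $a-\xi(p)$ is normal to $\Sigma$. By \eqref{ray} it is future null and projects to $\gamma'(0)$, so it is inner by Lemma \ref{inner}. Thus $a-\xi(p)=s\cL(p)$ for some $s>0$. This gives $\gamma'(0)=sZ(p)$, that is, $q=\exp_p(sZ(p))$. Finally, for all $X\in T_p\Sigma$,
\[
0\le\operatorname{Hess}h(X,X)=\la X,X\ra+\la\xi(p)-a,\II(X,X)\ra=\la X-sSX,X\ra ,
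\]
so $s\,\kappa(p)\le1$.
\end{proof}

\section{CNNC submanifolds and light cones}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\cL$ is inner. Then $c>0$ by Proposition \ref{minkowski}, and $\kappa\ge c/n$ because $\tr S=c$.

The map $E(p,s)=\exp_p(sZ(p))$ is defined and smooth on an open subset of $\Sigma\times\R$, and $x\circ E=x+sZ$. By \eqref{weingarten}, its differential sends $X\in T\Sigma$ to $X-sSX$ and $\partial_s$ to $Z$. Its Jacobian with respect to $dA\,ds$ is therefore
\[
(Z\cdot\nu)\,|\det(I-sS)| .
\]
For $0<s\le1/\kappa$, the eigenvalues of $I-sS$ are non-negative and have mean $1-cs/n$. By the arithmetic-geometric mean inequality,
\[
0\le\det(I-sS)\le\Big(1-\frac{cs}{n}\Big)^n .
\]
By Proposition \ref{cover}, the images under $E$ of the points with $0<s\le1/\kappa$ cover $\Omega\setminus\Sigma$. The area formula now gives
\begin{align*}
V&\le\int_\Sigma(Z\cdot\nu)\int_0^{1/\kappa}\Big(1-\frac{cs}{n}\Big)^n ds\,dA\\
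&\le\int_\Sigma(Z\cdot\nu)\int_0^{n/c}\Big(1-\frac{cs}{n}\Big)^n ds\,dA
=\frac{n}{(n+1)c}\int_\Sigma Z\cdot\nu\,dA=V,
\end{align*}
where the last equality is Proposition \ref{minkowski}. So the second inequality is an equality. Since $Z\cdot\nu>0$ and $\kappa$ is continuous, this forces $\kappa=c/n$ everywhere. The largest eigenvalue of $S$ thus equals the mean of its eigenvalues. Hence $S=\frac cnI$, that is, $\chi=-\frac cn\la\;,\;\ra$.

If $\cL$ is outer, let $R(t,x)=(-t,x)$. The domain $R(\Omega)$ has future unit normal $-RT$ and inner normal $RN$, so $-R\cL$ is an inner future null normal of $R(\Sigma)$. It satisfies the CNNC condition with constant $-c$, and its null second fundamental form is $-\chi$. The first case gives $c<0$ and again $\chi=-\frac cn\la\;,\;\ra$.

In both cases $d\cL=-\frac cn\,d\xi$, so $\xi+\frac nc\cL$ is constant on each component of $\Sigma$. As $\cL$ is null, that component lies in the light cone with this vertex.
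\end{proof}

\end{document}
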